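\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\bF{\mathbb{F}}
\newcommand\sD{\mathscr{D}}
\newcommand\sH{\mathscr{H}}
\newcommand\rH{\mathrm{H}}
\newcommand\ten{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\bt{\bullet}
\newcommand\pd{\partial}
\newcommand\co{\colon\thinspace}
\newcommand\oL{\mathbf{L}}
\newcommand\qDR{\mathrm{qDR}}
\newcommand\qO{q\mbox{-}\Omega}
\newcommand\gr{\mathrm{gr}}
\newcommand\gh{\mathrm{gh}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\Kos{\mathrm{Kos}}
\newcommand\red{\mathrm{red}}
\newcommand\llb{\llbracket}
\newcommand\rrb{\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
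\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On $q$-de Rham cohomology without rank one co-ordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pridham showed that the $q$-de Rham complex, with its differential multiplied by $q-1$, computes a natural cohomology theory for $\Lambda$-rings having co-ordinates of rank $1$. We remove the hypothesis on the rank. After $(q-1)$-adic completion, the comparison holds for all Adams operations and all \'etale co-ordinates. Before completion, it holds for polynomial rings with faithfully flat Adams operations, such as representation rings of simply connected compact Lie groups. We then dispense with the Adams operations: the $q$-Hodge complexes attached to any two framings of a smooth $\Z$-algebra are isomorphic, and their forms over the Habiro ring are quasi-isomorphic, with no primes inverted.
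\end{abstract}

\maketitle

\section*{Introduction}

To a flat morphism $R\to A$ of $\Lambda$-rings, Pridham \cite{Pri} associates a complex $\qDR(A/R)$ of $R[q]$-modules, defined without co-ordinates. His comparison theorems \cite[Theorems 1.17, 1.23 and 2.8]{Pri} identify it, or its $(q-1)$-adic completion, with the complex of differential forms under $(q-1)\nabla_q$, now called the $q$-Hodge complex. Its d\'ecalage is then the $q$-de Rham complex of Aomoto and Scholze \cite{Sch}. These theorems require co-ordinates of rank $1$, meaning $\Psi^p(x_i)=x_i^p$. This is a strong restriction on the Adams operations, which already excludes the representation ring of $SU(2)$.

The $q$-de Rham complex has since been made functorial in the derived category, by Bhatt and Scholze \cite[\S 16]{BS} at each prime and by gluing over $\Z$ \cite[Appendix A]{Wag2}; see \cite{Cha} for $q$-connections. The $q$-Hodge complex is more delicate. Wagner proved that its cohomology groups modulo $q^m-1$ are independent of co-ordinates, but that the complex cannot be made functorial compatibly with these identifications \cite[Theorems 4.27 and 5.1]{Wag1}. He also descended it to the Habiro ring, and constructed a canonical version when all primes up to the relative dimension are inverted \cite{Wag2}.

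We show that Pridham's comparisons need no relation between the co-ordinates and the Adams operations. For any $\Lambda_P$-structure on $A$, with $P$ containing the residue characteristics, and any formally \'etale framing $\square$, Theorem \ref{complete} gives
\[
\widehat{\qDR}_P(A/R)\simeq(\Omega^*_{A/R}\llb q-1\rrb,(q-1)\nabla_q),\qquad
\oL\eta_{(q-1)}\widehat{\qDR}_P(A/R)\simeq\widehat{\qO}^{\bt}_{A/R,\square}.
\]
In mixed characteristic the d\'ecalage is naturally $q$-crystalline cohomology, for every lift of Frobenius (Theorem \ref{crys}). Without any completion, $\qDR$ of a polynomial ring is still given by Aomoto's complex with differential $(q-1)\nabla_q$, provided the relative Adams operations are faithfully flat (Theorem \ref{poly}). That proviso cannot be omitted (Remark \ref{needflat}).

These results suggest that the $q$-Hodge complex should be independent of co-ordinates even when $A$ has no $\Lambda$-structure at all, and we prove this in \S\ref{wittsn}. For any two framings of a smooth algebra over a torsion-free $\Lambda$-ring, the forms of the $q$-Hodge complex over the Habiro ring are quasi-isomorphic. After $(q-1)$-adic completion, the two $q$-Hodge complexes, and the two $q$-de Rham complexes, are even isomorphic as complexes (Theorem \ref{habiro} and Corollary \ref{indep}). There is no restriction on the dimension or on the primes. Our maps depend on choices, as Wagner's theorem leads one to expect, and the comparison with $\qDR$ cannot in general respect the cosimplicial ring structures (Remark \ref{notmult}).

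There are two main ingredients. The first is a calculation of the $\Lambda$-ring obtained by dividing a regular $\Lambda$-ideal by $q-1$. The second is the series $\lambda_t(\frac{x}{q-1})$, which \cite[Remark 1.4]{Pri} interprets as a $q$-exponential. Matching its coefficients with those of the same series for a variable of rank $1$ gives an explicit linear change of co-ordinates. When there are no Adams operations, we build a substitute for this series from elements approximating $\Psi^n(x)$ modulo $n^2$. Congruences of this strength define the $2$-functions of \cite{SVW}, and the resulting series resemble the admissible series of Kontsevich and Soibelman, as studied in \cite{GSWZ}. The passage to \'etale algebras by means of Witt vectors is adapted from \cite{Wag1,Wag2}.

\tableofcontents

\section{Comparisons for polynomial $\Lambda$-rings}

Fix a $\Lambda$-ring $R$ which is flat over $\Z$. We write $h=q-1$, and $\Sigma\subset\Z[q]$ for the multiplicative set generated by the $q^n-1$ for $n\ge1$; the element $q$ always has rank $1$. Set $K_m:=\Z[\frac1m][q]/\Phi_m$, where $\Phi_m$ is the $m$th cyclotomic polynomial. Every residue field of $\Z[q]$ is an algebra over $\Sigma^{-1}\Z[q]$ or over some $K_m$.

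For a cosimplicial ring $V^{\bt}$, we denote its normalisation by $NV^{\bt}$. The image in $V^n$ of $v\in V^0$ under the $j$th vertex is $v^{(j)}$, and that of $\ell\in V^1$ under the edge $(j,k)$ is $\ell^{(j,k)}$. We put $\pd v:=v^{(1)}-v^{(0)}\in V^1$.

A series $b(t)=\exp(\sum_{n\ge1}(-1)^{n-1}\beta_nt^n/n)$ is said to have ghost components $\beta_n$. Those of $\lambda_t(x)$ are the $\Psi^n(x)$. We use Dwork's lemma \cite[Lemma 1.1]{Hes} in the following form. Let $Q$ be a torsion-free ring with a lift $\phi_p$ of Frobenius on each $p$-adic completion. Then a sequence $\beta_n\in Q$ gives the ghost components of a series in $Q\llb t\rrb$, or equivalently of a Witt vector, if and only if $\beta_n\equiv\phi_p(\beta_{n/p})\bmod p^{v_p(n)}$ whenever $p\mid n$.

\subsection{Envelopes of $\Lambda$-ideals}

\begin{definition}
Given a torsion-free $\Lambda$-ring $B$ and a $\Lambda$-ideal $I$, let $U(B,I)$ be the $\Lambda$-subring of $\Sigma^{-1}B[q]$ generated by $B[q]$ and $I/h$. For a flat $\Lambda$-ring $S$ over $R$, set
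\[
B^n:=S^{\ten_R(n+1)},\qquad I_n:=\ker(B^n\to S),\qquad U^n(S):=U(B^n,I_n).
\]
\end{definition}

As a $B[q]$-algebra, $U=U(B,I)$ is generated by the $\lambda^k(\eps/h)$ for $\eps\in I$. Since
\begin{equation}\label{adams}
[n]_q\Psi^n(\eps/h)=\Psi^n(\eps)/h,
\end{equation}
the $\Q$-algebra $(B\ten\Q[q]_{(h)})[I/h]$ is stable under the Adams operations, so contains $U$. Reducing modulo $h$ gives a $\Lambda$-ring homomorphism
\[
\pi\co U/hU\to\gr_I(B)\ten\Q,
\]
and the Adams operations on the target preserve the grading. Let $F_r(U/h)$ be the preimage of the part of degree at most $r$. We call the class in $\gr^F_r$ of an element of $F_r$ its symbol. The next proof is modelled on the relation between $\delta$-structures and divided powers in \cite[\S2]{BS}.

\begin{proposition}\label{special}
Suppose that $S=B/I$ is torsion-free, that $L=I/I^2$ is a finite projective $S$-module, and that $\Sym_SL\cong\gr_IB$. Then $\pi$ is injective, and identifies $\gr^F(U/h)$ with the divided power algebra $\Gamma_SL\subset(\Sym_SL)\ten\Q$. For $\eps\in I$, we have $\Psi^n(\eps/h)\in F_1$, and $\lambda^k(\eps/h)\in F_k$ has symbol $\eps^k/k!$.
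\end{proposition}
\begin{proof}
The last sentence follows from \eqref{adams} and the expression for $\lambda^k$ in terms of Adams operations. The rest can be checked on the $\Lambda$-ring $\bar U=(U/h)\ten\Z_{(p)}$, for each prime $p$. Write $\Psi^p(a)=a^p+p\delta(a)$, and let $M\subset\bar U$ be the image of $L_{(p)}$ under $\eps\mapsto\eps/h$.

By \eqref{adams}, $M$ is stable under $\Psi^m$ for $p\nmid m$. It is also stable under $\Psi^p$. Indeed, write $[p]_q=h^{p-1}+pu$, with $u\in\Z[q]$ and $u(1)=1$. For $z=\eps/h$ we have $[p]_q\Psi^p(z)=h^{p-1}z^p+p\delta(\eps)/h$, and dividing by $p$ in the torsion-free ring $U$ gives
\[
u\Psi^p(z)+h^{p-1}\delta(z)=\delta(\eps)/h,\qquad\text{with }\delta(\eps)\in I.
\]
Over $\Z_{(p)}$, the $\lambda$-operations are polynomials in the $\delta^k\Psi^m$ for $p\nmid m$. Hence $\bar U$ is generated over $S_{(p)}$ by the $\delta^k(z)$ for $z\in M$. Give $\delta^k(z)$ weight $p^k$, and let $G_r$ be the $S_{(p)}$-span of the monomials of weight at most $r$.

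We have $\delta(G_r)\subset G_{pr}$ by the sum and product rules, and $\Psi^p(G_r)\subset G_r$ because $\Psi^p$ commutes with $\delta$. For $r\ge1$, it follows that $\delta$ induces maps $\bar\delta\co\gr^G_r\to\gr^G_{pr}$ with
\[
b^p=-p\bar\delta(b),\qquad\bar\delta(ab)=a^p\bar\delta(b),\qquad
\bar\delta(b+b')=\bar\delta(b)+\bar\delta(b')-\sum_{0<i<p}\tfrac1p\tbinom pi b^ib'^{p-i},
\]
for $b,b'\in\gr_r^G$ and $a$ homogeneous. Here the second identity comes from $\delta(ab)=a^p\delta(b)+\Psi^p(b)\delta(a)$.

Take $s\in S$ such that $L[1/s]$ has a basis $\eps_i\in L$, and set $z_i=\eps_i/h$. By these identities, the $S_{(p)}$-subalgebra of $\gr^G$ generated by the $\bar\delta^k(z_i)$ is stable under $\bar\delta$, and so is its saturation with respect to $s$. The saturation contains the image of $M$, so is all of $\gr^G$. By the first identity, $\gr^G[1/s]$ is therefore spanned by the products
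\[
\prod_{i,k}\bar\delta^k(z_i)^{n_{ik}},\qquad 0\le n_{ik}<p.
\]
Now $\pi(G_r)$ lies in degrees at most $r$, and $\gr(\pi)$ sends this product to $\pm\prod_i\eps_i^{n_i}/p^{v_p(n_i!)}$, where $n_i=\sum_kn_{ik}p^k$. These elements form a basis of $(\Gamma_SL)_{(p)}[1/s]$. Thus $\gr(\pi)$ maps $\gr^G$ isomorphically to $(\Gamma_SL)_{(p)}$, so $\pi$ is injective and $G=F$.
\end{proof}

\begin{definition}
Say that a $\Lambda$-ring $S$ over $R$ is $\Psi$-flat if it is smooth over $R$ and the relative Adams operations $S^{(m)}:=S\ten_{R,\Psi^m}R\to S$ are faithfully flat for all $m$.
\end{definition}

Throughout, $R[y]=R[y_1,\ldots,y_d]$ denotes the polynomial ring on elements of rank $1$, which is $\Psi$-flat.

For $s\in S$ we have $\pd\Psi^m(s)=(q^m-1)\Psi^m(\pd s/h)$, so $\Psi^m$ makes $U^{\bt}(S)/\Phi_m$ a cosimplicial $S$-algebra. Given an \'etale ring homomorphism $S\to A$, we may thus set
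\[
U^{\bt}_m(A/S):=A\ten_{S,\Psi^m}(U^{\bt}(S)\ten_{\Z[q]}K_m).
\]
This is a cosimplicial algebra over $A_m:=(A\ten_{R,\Psi^m}R)\ten_{\Z}K_m$. Only the case $A=S$ is needed before \S\ref{wittsn}. Let $E^{\bt}$ be the cosimplicial group with $E^n$ the kernel of the sum $\Z^{n+1}\to\Z$, so $I_n/I_n^2\cong\Omega^1_{S/R}\ten E^n$.

\begin{lemma}\label{fibres}
If $S$ is $\Psi$-flat, then $U^{\bt}_m(A/S)$ has an exhaustive multiplicative filtration $F_0\subset F_1\subset\cdots$, in which $F_0$ is the Amitsur complex of the faithfully flat map $A_m\to U_m^0(A/S)$, and
\[
\gr^F_r\cong F_0\ten_A\Gamma^r_A(\Omega^1_{A/R}\ten E^{\bt}).
\]
For $s\in S$, the element $\Psi^n(\pd s/h)$ lies in $F_0$ if $m\nmid n$, and in $F_1$ if $m\mid n$. For $n=m$ its symbol is $ds$.
\end{lemma}
\begin{proof}
By base change we may assume $A=S$. Fix a level $j$, and write $B=B^j$ and $B'=(S^{(m)})^{\ten_R(j+1)}$. The relative Adams operation, with $q\mapsto q^m$, is a flat $\Lambda$-ring homomorphism $B'[q]\to B[q]$. It induces a map
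\begin{equation}\label{bc}
U^j(S^{(m)})\ten_{B'[q]}B[q]\to U^j(S),
\end{equation}
which is injective since, by flatness, the source embeds in $\Sigma^{-1}B[q]$.

We claim that \eqref{bc} is surjective after tensoring with $O_m:=\Z[\frac1m][q][(q^n-1)^{-1}:m\nmid n]$. For $z\in I_j/h$, separating the ghost components gives
\[
\lambda_t(z)=c(t)\cdot\lambda_{-(-t)^m}(\Psi^mz)^{1/m},
\]
where $c(t)$ has ghost components $\Psi^nz$ for $m\nmid n$, and $0$ for $m\mid n$. Dwork's lemma, using $\Psi^p$ for the primes $p\nmid m$, shows that $c(t)$ has coefficients in $B\ten O_m$. The coefficients of the second factor are polynomials over $\Z[\frac1m]$ in the $\Psi^m(\lambda^kz)$, which lie in the image of \eqref{bc}. This proves the claim.

Since $O_m/(q^m-1)=K_m$, we obtain
\[
U^j_m(S/S)\cong(U^j(S^{(m)})/h)\ten_{S^{(m)}}S^{\ten_{S^{(m)}}(j+1)}\ten_{\Z}K_m.
\]
Now apply Proposition \ref{special} to $U^j(S^{(m)})$.
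\end{proof}

\begin{lemma}\label{devissage}
Take a class of $R[q]$-modules closed under extensions, filtered unions and kernels of surjections. If it contains all modules over $R\ten\bF$, for all residue fields $\bF$ of $\Z[q]$, then it contains every module.
\end{lemma}
\begin{proof}
Otherwise, choose an ideal $\mathfrak p\subset\Z[q]$ maximal among those annihilating some module $M$ outside the class. It is prime, by closure under extensions; let $\bF$ be its residue field. The kernel and cokernel of $M\to M\ten_{\Z[q]}\bF$ are filtered unions of modules annihilated by larger ideals, so lie in the class. Hence so does the image, and then $M$.
\end{proof}

Recall that $\qDR(S/R)$ is the homotopy limit of $Q$ over the flat $\Lambda$-rings $Q$ over $R[q]$ equipped with a $\Lambda$-morphism $S\to Q/h$ over $R$ which admits a lift to $Q$.

\begin{proposition}\label{model}
If $S$ is $\Psi$-flat, then each $U^n(S)$ is flat over $R[q]$, and $\qDR(S/R)\simeq NU^{\bt}(S)$.
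\end{proposition}
\begin{proof}
The ring $U^n(S)$ has no $\Sigma$-torsion, its localisation $\Sigma^{-1}B^n[q]$ is flat over $R[q]$, and $U^n(S)\ten_{\Z[q]}K_m$ is flat over $R\ten K_m$ by Lemma \ref{fibres}. Flatness follows by applying Lemma \ref{devissage} to the modules $M$ with $\mathrm{Tor}^{R[q]}_{>0}(U^n(S),M)=0$.

A flat $\Lambda$-ring $Q$ over $R[q]$ embeds in $\Sigma^{-1}Q$. Thus $\Lambda$-morphisms $U^n(S)\to Q$ over $R[q]$ correspond to $(n+1)$-tuples of $\Lambda$-morphisms $S\to Q$ over $R$ which agree modulo $h$. When these functors are represented by flat $\Lambda$-rings, \cite[Lemma 1.14]{Pri} says that the normalisation of the representing cosimplicial ring is $\qDR(S/R)$.
\end{proof}

\subsection{$q$-exponentials}

\begin{definition}
Let $C$ be the coalgebra over $\Z$ with basis $c_\alpha$, for $\alpha\in\N_0^d$, and coproduct $c_\alpha\mapsto\sum_{\alpha'+\alpha''=\alpha}c_{\alpha'}\ten c_{\alpha''}$. For a module $M$ with commuting locally nilpotent operators $D_1,\ldots,D_d$, define the cosimplicial module $C^{\bt}(M)$ by $C^n(M)=M\ten C^{\ten n}$. The coface $\pd^0$ applies $g\mapsto\sum_\alpha D^\alpha g\ten c_\alpha$ to $M$, the inner cofaces apply the coproduct, the last appends $c_0$, and the codegeneracies apply the counit.

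Let $\Kos(M)$ be the Koszul complex $M\ten\bigwedge(dy_1,\ldots,dy_d)$, with differential $\sum_iD_i\,dy_i$.
\end{definition}

\begin{lemma}\label{cobar}
There is a homotopy equivalence $\kappa\co NC^{\bt}(M)\to\Kos(M)$, with homotopy inverse and homotopies natural in $M$. It sends $g\ten c_{\alpha_1}\ten\cdots\ten c_{\alpha_n}$ to $g\,dy_{i_1}\wedge\cdots\wedge dy_{i_n}$ if each $\alpha_j$ is a standard basis vector $e_{i_j}$, and to $0$ otherwise.
\end{lemma}
\begin{proof}
Let $T=\Z[t_1,\ldots,t_d]$ act through the $D_i$. Antisymmetrisation is a graded $T$-linear homotopy equivalence from the Koszul resolution of $\Z$ to the normalised bar resolution. Apply $\mathrm{Hom}_T(-,M)$. The complex $NC^{\bt}(M)$ consists of the bar cochains vanishing on almost all monomial basis elements, and graded maps preserve this condition by local nilpotence.
\end{proof}

We equip $R[y][q]$ with the operators $D_i=h\nabla_{q,i}$, so $D_i(y^\alpha)=(q^{\alpha_i}-1)y^{\alpha-e_i}$. Then $\gamma_i=1+y_iD_i$ is the ring endomorphism multiplying $y_i$ by $q$. Write $\langle k\rangle!=\prod_{j=1}^k(q^j-1)$, and note that $D_i^k$ is divisible by $\langle k\rangle!$.

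\begin{definition}
Let $V^{\bt}$ be a cosimplicial $R[q]$-algebra with no $\Z$-torsion or $\Sigma$-torsion. A $q$-exponential for $V^{\bt}$ is a series $a(t)\in1+t(\Sigma^{-1}V^0)\llb t\rrb$ such that
\[
b(t):=a(qt)/a(t)\in V^0\llb t\rrb,\qquad\ell(t):=a(t)^{(1)}/a(t)^{(0)}\in V^1\llb t\rrb.
\]
We write $\beta_n$ and $z_n$ for the ghost components of $b$ and $\ell$, so $(q^n-1)z_n=\pd\beta_n$.

Given $q$-exponentials $a_i(t)=\sum_ka_{i,k}t^k$ for $1\le i\le d$, define a $V^0$-linear map $\mu$ on $V^0[y]$, and elements $\ell_\alpha\in V^1$, by
\[
\mu(y^\alpha)=\prod_i\langle\alpha_i\rangle!\,a_{i,\alpha_i},\qquad\prod_i\ell_i(t_i)=\sum_\alpha\ell_\alpha t^\alpha.
\]
Let $\rho$ be the restriction of $\mu$ to $R[y][q]$.
\end{definition}

\begin{lemma}\label{support}
The map $\mu$ takes values in $V^0$, and has the following properties.
\begin{enumerate}
\item[(i)] Modulo $\Phi_m$, it annihilates the ideal generated by the $y_i^m-\beta_{i,m}$.
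\item[(ii)] Modulo any given power of $q^n-1$, it annihilates $\sum_i\mathfrak z_i^N$ for some $N$, where $\mathfrak z_i$ is the ideal $\prod_{m\mid n}(\Phi_m,\,y_i^m-\beta_{i,m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\mu$ is a tensor product, we may take $d=1$. Define a $V^0$-linear operator on $V^0\llb t\rrb$ by
\[
(Yu)(t)=t^{-1}(b(t)u(qt)-u(t)).
\]
This is the conjugate by $a(t)$ of $u\mapsto t^{-1}(u(qt)-u(t))$. Hence $\mu(g)$ is the constant term of $g(Y)(1)$, and lies in $V^0$.

The two summands of $Y$, acting on Laurent series, commute up to a factor $q$. Modulo $\Phi_m$, the $q$-binomial theorem therefore shows that $Y^m$ is the sum of their $m$th powers, which is multiplication by
\[
(-1)^{m-1}t^{-m}\Big(\prod_{j=0}^{m-1}b(q^jt)-1\Big).
\]
Modulo $\Phi_m$ the product is $1+(-1)^{m-1}\beta_mt^m+\cdots$, as we see by taking logarithms for the universal series $b$. Thus $Y^m-\beta_m$ is multiplication by a series with no constant term, giving (i).

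Let $T$ be the module of linear functionals on $V^0\llb t\rrb$ factoring through some $V^0[t]/t^k$, with $y$ acting by composition with $Y$. We have just seen that $y^m-\beta_m$ is locally nilpotent on $T/\Phi_m$. For $f$ a power of $q^n-1$, the module $T/f$ is a finite iterated extension of modules $T/\Phi_m$ with $m\mid n$, so each of its elements is annihilated by a power of $\mathfrak z_1$. Applying this to the constant term functional gives (ii).
\end{proof}

Comparing coefficients in $a_i^{(1)}=a_i^{(0)}\ell_i$, we get
\begin{equation}\label{taylor}
\rho(g)^{(1)}=\sum_\alpha\rho(D^\alpha g)^{(0)}\ell_\alpha.
\end{equation}
Moreover $\ell_i^{(0,2)}=\ell_i^{(0,1)}\ell_i^{(1,2)}$ and $\sigma^0\ell_i=1$. These identities say that
\begin{equation}\label{rho}
\rho(g\ten c_{\alpha_1}\ten\cdots\ten c_{\alpha_n}):=\rho(g)^{(0)}\ell_{\alpha_1}^{(0,1)}\cdots\ell_{\alpha_n}^{(n-1,n)}
\end{equation}
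defines a morphism $\rho\co C^{\bt}(R[y][q])\to V^{\bt}$ of cosimplicial $R[q]$-modules.

\begin{example}\label{basic}
For any $x\in S$, the series $\lambda_t(x/h)$ is a $q$-exponential for $U^{\bt}(S)$, with $b=\lambda_t(x)$ and $\ell=\lambda_t(\pd x/h)$.

If $S=R[y]$ and $a_i=\lambda_t(y_i/h)$, then $a_{i,k}=y_i^k/\langle k\rangle!$, and
\begin{equation}\label{product}
\lambda^k(\pd y_i/h)=\frac1{\langle k\rangle!}\prod_{j=0}^{k-1}(y_i^{(1)}-q^jy_i^{(0)})
\end{equation}
by \cite[Lemma 1.3]{Pri}. The products of these elements along successive edges form a basis of $U^n(R[y])$ over $R[y][q]$, by \cite[Lemma 1.5 and the proofs of Proposition 1.15 and Theorem 1.17]{Pri}. So here \eqref{rho} is an isomorphism, and we use it to identify $U^{\bt}(R[y])$ with $C^{\bt}(R[y][q])$.
\end{example}

\subsection{Uncompleted $q$-cohomology}

\begin{lemma}\label{fibrewise}
Let $S$ be $\Psi$-flat, take \'etale $R$-algebra maps $S\to A$ and $\square\co R[y]\to A$, and set $x_i=\square(y_i)$. Let $\ell_i\in1+tU^1_m(A/S)\llb t\rrb$ be series whose ghost components satisfy
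\begin{equation}\label{star}
z_{i,n}\in F_0\text{ for }m\nmid n,\qquad z_{i,n}\in F_1\text{ for }m\mid n,\qquad z_{i,m}\text{ has symbol }dx_i.
\end{equation}
Then any $A_m$-linear cosimplicial map $\rho\co U^{\bt}_m(A/R[y])\to U^{\bt}_m(A/S)$ of the form \eqref{rho} with $\rho(1)=1$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The graded pieces in Lemma \ref{fibres} are torsion-free, so symbols can be calculated rationally. Write $\ell_i=\sum_k\ell_{i,k}t^k$. Expanding the exponential and using \eqref{star}, we see that for $0\le r<m$, the element $\ell_{i,mj+r}$ lies in $F_j$, with symbol
\begin{equation}\label{symbol}
\ell_{i,r}\ten\frac1{j!}\Big(\frac{(-1)^{m-1}dx_i}m\Big)^j.
\end{equation}
The same formula holds in the source for the series $\lambda_t(\pd y_i/h)$, which satisfy \eqref{star} by Lemma \ref{fibres}.

By \eqref{product}, the elements $c_{\alpha_1}\ten\cdots\ten c_{\alpha_n}$ with all entries $\alpha_{k,i}<m$ form a basis of $F_0U^n_m(A/R[y])$ over $U_m^0(A/R[y])$. By \eqref{symbol}, those with $\sum_{k,i}\lfloor\alpha_{k,i}/m\rfloor\le j$ then form a basis of $F_j$. Hence $\rho$ preserves the filtrations. Using the basis $dx_i$ to write both associated gradeds as $F_0\ten_{\Z}\Gamma_{\Z}(\Z^d\ten E^{\bt})$, the formula \eqref{symbol} gives $\gr(\rho)=F_0(\rho)\ten\mathrm{id}$.

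By faithfully flat descent, both complexes $F_0$ are resolutions of $A_m$. Since $\rho$ is $A_m$-linear and preserves $1$, the map $F_0(\rho)$ is a quasi-isomorphism. The Eilenberg--Zilber theorem implies the same for $\gr(\rho)$, and hence for $\rho$.
\end{proof}

\begin{theorem}\label{poly}
For any $\Psi$-flat $\Lambda$-ring structure over $R$ on $S=R[x_1,\ldots,x_d]$, there are $R[q]$-linear quasi-isomorphisms
\[
\qDR(S/R)\simeq(\Omega^*_{S/R}[q],(q-1)\nabla_q),\qquad\oL\eta_{(q-1)}\qDR(S/R)\simeq\qO^{\bt}_{S/R},
\]
where $\nabla_q$ is taken with respect to the $x_i$.
\end{theorem}
\begin{proof}
The $q$-exponentials $\lambda_t(x_i/h)$ give a map $\rho\co U^{\bt}(R[y])\to U^{\bt}(S)$ with $\rho(1)=1$. After inverting $\Sigma$, both sides are Amitsur complexes resolving $\Sigma^{-1}R[q]$, so $\rho$ becomes a quasi-isomorphism.

After tensoring with $K_m$, Lemma \ref{support}(i) gives $\rho(y_i^mg)=\Psi^m(x_i)\rho(g)$. Taking $A=S$ and $\square(y_i)=x_i$, this says that $\rho$ is $A_m$-linear. Condition \eqref{star} holds by Lemma \ref{fibres}, so $\rho\ten K_m$ is a quasi-isomorphism by Lemma \ref{fibrewise}.

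The cone of $N\rho$ has no $\Sigma$-torsion in its terms, so its derived tensor product with every residue field of $\Z[q]$ vanishes. It is then acyclic, by Lemma \ref{devissage} for $\Z[q]$-modules. Proposition \ref{model} and Lemma \ref{cobar} now give the first statement, and d\'ecalage gives the second.
\end{proof}

\begin{example}\label{repring}
The representation ring of a simply connected compact Lie group is the polynomial ring on the fundamental representations. Its Adams operations are injective and finite, since this is true for a maximal torus, whose representation ring is a finite extension. As the ring is regular, they are faithfully flat, and Theorem \ref{poly} applies.

For $SU(2)$ we get $\Z[x]$ with $x=u+u^{-1}$ and $u$ of rank $1$; the only elements of rank $1$ in $\Z[x]$ are $0$ and $1$. Here $\rho(y^k)=\sum_j\binom kj_qu^{k-2j}$ is essentially a Rogers--Szeg\H{o} polynomial. For the $\lambda$-ring description of these polynomials, see \cite[\S4]{War}.
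\end{example}

\begin{remark}\label{needflat}
Some hypothesis on the Adams operations is needed in Theorem \ref{poly}. Take $R=\Q$ and $S=\Q[x]$, with $\Psi^n(x)=0$ for $n>1$. Then $U^n(S)$ is the polynomial ring over $\Q[q]$ on $x^{(0)}$ and the $(x^{(j)}-x^{(j-1)})/h$, so is flat and calculates $\qDR(S/R)$. On inverting $h$ we get an Amitsur complex, so $\rH^1\qDR(S/R)[1/h]=0$. On the other hand, the cokernel of $(q-1)\nabla_q$ is $\bigoplus_{n\ge1}\Q[q]/(q^n-1)$.
\end{remark}

\section{Comparisons for framed $\Lambda_P$-rings}

Only the fibre at $q=1$ matters after $(q-1)$-adic completion, and Proposition \ref{special} made no assumption on the Adams operations. We can therefore drop $\Psi$-flatness, as well as the Adams operations at invertible primes.

\subsection{Arbitrary framings}

In this subsection, $R$ is a $\Lambda_P$-ring flat over $\Z$, and $A$ is a flat $\Lambda_P$-ring over $R$, with $P$ containing all the residue characteristics of $A$. We fix a formally \'etale map $\square\co R[y]\to A$ of $R$-algebras, not assumed to respect any Adams operations, and set $x_i=\square(y_i)$.

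The complex $\widehat{\qDR}_P(A/R)$ of \cite[Definition 2.4]{Pri} is defined like $\qDR$, using $h$-adically complete flat $\Lambda_P$-rings $Q$ over $R[q]$. We read flatness of such a $Q$ as flatness of each $Q/h^N$ over $R[q]/h^N$; for Noetherian $R$, this is the usual notion. Inverting the primes outside $P$ in $R$ changes nothing. Having done so, we make $R$ and $A$ into $\Lambda$-rings by setting $\Psi^p=\mathrm{id}$ on them for $p\notin P$.

\begin{lemma}\label{modelP}
If $\hat U^{\bt}$ is the $h$-adic completion of $U^{\bt}(A)$, then $\widehat{\qDR}_P(A/R)\simeq N\hat U^{\bt}$.
\end{lemma}
\begin{proof}
By formal \'etaleness, $\gr_{I_n}B^n$ is the polynomial ring over $A$ on the $x_i^{(j)}-x_i^{(j-1)}$. Proposition \ref{special} shows that $U^n(A)/h$ is free over $A$. As there is no $h$-torsion, $\hat U^n$ is a complete flat $\Lambda_P$-ring over $R[q]$.

Take such a ring $Q$, with $n+1$ morphisms $A\to Q$ of $\Lambda_P$-rings over $R$ agreeing modulo $h$. They give a map $\Sigma^{-1}B^n[q]\to\Sigma^{-1}Q$ commuting with $\Psi^p$ for $p\in P$, and sending each $z\in I_n/h$ into $Q$. If $k$ is prime to $P$, then $\Psi^k(z)=z/[k]_q$, and $[k]_q$ is a unit in $Q$. It follows that all the $\Psi^j(z)$ map into $Q$. By Dwork's lemma, so do the $\lambda^j(z)$, the primes outside $P$ being invertible. We obtain a unique extension $\hat U^n\to Q$. Thus $\hat U^n$ represents the functor of such tuples, and the proof of \cite[Lemma 1.14]{Pri} applies.
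\end{proof}

Modules of principal parts commute with formally \'etale base change. So any $R[q]$-linear differential operator of finite order from $R[y][q]$ to an $A[q]$-module extends uniquely to one on $A[q]$.

Modulo $h^N$, the map $D_i$ is such an operator, because $D_i(fg)=\gamma_i(f)D_i(g)+D_i(f)g$ and $\gamma_i\equiv\mathrm{id}\bmod h$. By uniqueness, the extensions of the $D_i$ to $A\llb h\rrb$ commute, are divisible by $h$, and satisfy $1+x_iD_i=\gamma_i$. They are the components of $(q-1)\nabla_q$ for the framing $\square$.

\begin{theorem}\label{complete}
Let $R$ be a $\Lambda_P$-ring flat over $\Z$, and $A$ a flat $\Lambda_P$-ring over $R$ whose residue characteristics lie in $P$. For any formally \'etale $R$-algebra map $\square\co R[y]\to A$, there are $R\llb q-1\rrb$-linear quasi-isomorphisms
\[
\widehat{\qDR}_P(A/R)\simeq(\Omega^*_{A/R}\llb q-1\rrb,(q-1)\nabla_q),\qquad
\oL\eta_{(q-1)}\widehat{\qDR}_P(A/R)\simeq\widehat{\qO}^{\bt}_{A/R,\square}.
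\]
\end{theorem}
\begin{proof}
Take the $q$-exponentials $\lambda_t(x_i/h)$ for $U^{\bt}(A)$. Lemma \ref{support}(ii), with $n=1$, says that $\mu$ annihilates a power of the ideal $(y_i-x_i)_i$ modulo $h^N$. In other words, $\rho\co R[y][q]\to A[q]/h^N$ is a differential operator of finite order, so it extends uniquely to $A[q]/h^N$. These extensions are compatible as $N$ varies, and for $N=1$ we get the identity, by Lemma \ref{support}(i).

Modulo $h^N$, both sides of \eqref{taylor} are differential operators from $A[q]$ to $U^1(A)/h^N$, regarded as a module via the $0$th vertex: the sum is finite, and the two vertex maps agree modulo $h$. They coincide on $R[y][q]$, hence on $A[q]$. Thus \eqref{rho} gives compatible cosimplicial maps
\[
\rho\co C^{\bt}(A[q]/h^N)\to U^{\bt}(A)/h^N.
\]
For $N=1$, this is $A$-linear, and sends the standard basis to elements whose symbols are the divided power monomials in the $x_i^{(j)}-x_i^{(j-1)}$. It is therefore an isomorphism by Proposition \ref{special}. Both sides being flat over $\Z[q]/h^N$, it is an isomorphism for all $N$. Pass to the limit, and apply Lemmas \ref{cobar} and \ref{modelP}, followed by d\'ecalage.
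\end{proof}

\begin{remark}\label{notmult}
The cosimplicial ring underlying $\qDR$ does depend on the Adams operations. For a $\Lambda$-structure on $\Z[x]$, the complex $NU^{\bt}/(3,h)$ has $\rH^0=\bF_3[x]$, and $\rH^1$ is free on the class of $z=\pd x/h$. By \eqref{adams} and injectivity of $\pi$, levelwise Frobenius sends $z$ to $\frac13\Psi^3(x)'z$. This is $x^2z$ if $x$ has rank $1$, and $(x^2-1)z$ for the ring of Example \ref{repring}. The quotient of $\rH^1$ by the span of the image of Frobenius is supported at one point in the first case, and at two in the second. So these cosimplicial commutative $\bF_3$-algebras are not quasi-isomorphic.
\end{remark}

\subsection{Naturality in mixed characteristic}

Let $R$ now be a Noetherian $p$-adically complete $\Lambda_p$-ring flat over $\Z_p$. Let $A$ be the $p$-adic completion of an \'etale $R[y]$-algebra, with any lift of Frobenius compatible with that of $R$. We use the $p$-adically completed tensor powers $B^n$ of $A$, to which Proposition \ref{special} still applies, and let $\hat U^n$ be the $(p,h)$-adic completion of $U(B^n,I_n)$. As in Lemma \ref{modelP}, the complex
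\[
\widehat{\qDR}_p(A/R)^{\wedge_p}:=N\hat U^{\bt}
\]
is Pridham's theory for $(p,h)$-adically complete test objects.

We need the following facts from \cite[\S16]{BS}, in particular Lemma 16.10. The $q$-crystalline cohomology $q\Omega_{A/R\llb h\rrb}$ is calculated by $N\sD^{\bt}$, where $\sD^n$ is the $q$-PD envelope of $B^n\llb h\rrb\to A$. This is a $(p,h)$-adically complete and completely flat $\Lambda_p$-ring over $R\llb h\rrb$, and $\sD^n/h$ is the $p$-adically completed divided power envelope of $I_n$. Any $\Lambda_p$-morphism from $B^n\llb h\rrb$ to another such ring $Q$, sending $I_n$ into $hQ$, extends uniquely to $\sD^n$. We thus have a map $\sD^{\bt}\to\hat U^{\bt}$ of cosimplicial rings.

\begin{theorem}\label{crys}
This map induces a quasi-isomorphism
\[
q\Omega_{A/R\llb q-1\rrb}\simeq\oL\eta_{(q-1)}\big(\widehat{\qDR}_p(A/R)^{\wedge_p}\big),
\]
compatible with cup products and natural in the $\Lambda_p$-ring $A$.
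\end{theorem}
\begin{proof}
The map involves no choices, so we may use co-ordinates $x_i$ to study it. Put $\eps_i=\pd x_i$ and $J=\ker(\sigma^0\co\sD^1\to\sD^0)$. For $\alpha\ne0$, lift $\eps^\alpha/\alpha!$ to $\eps_\alpha\in J$, and set $\eps_0=1$. The products $\eps_{\alpha_1}^{(0,1)}\cdots\eps_{\alpha_n}^{(n-1,n)}$ form a topological basis of $\sD^n$ over $\sD^0$, and those with all $\alpha_j\ne0$ form one of $N^n\sD$.

The ring $\hat U^1/h$ is torsion-free and the $\eps_i$ vanish in it, so $J$ maps into $h\hat U^1$. Hence $N^n\sD$ maps into $h^nN^n\hat U$, giving a chain map $N\sD^{\bt}\to\eta_hN\hat U^{\bt}$. Moreover $\alpha!\,\eps_\alpha\equiv\eps^\alpha\bmod hJ$. Thus in $\hat U^1/h$, the element $\eps_\alpha/h$ is $\pd x_i/h$ for $\alpha=e_i$, and is $0$ for $|\alpha|\ge2$.

By Proposition \ref{special}, $\hat U^{\bt}/h$ is the $p$-adic completion of $C^{\bt}(A)$ with $D_i=0$. Its cohomology is the exterior algebra over $A$ on the classes of the $\pd x_i/h$. By \cite[Proposition 6.12]{BMS}, the map $h^nc\mapsto[c]$ is a quasi-isomorphism from $(\eta_hN\hat U^{\bt})/h$ to this algebra, equipped with the Bockstein differential.

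On the other hand, $\sD^{\bt}/(h,p^N)=C^{\bt}(A/p^N)$ with $D_i=\pd/\pd x_i$. The calculation above identifies the composite $N\sD^{\bt}/h\to\rH^*(N\hat U^{\bt}/h)$ with the limit of the maps $\kappa$ of Lemma \ref{cobar}. Our chain map is therefore a quasi-isomorphism modulo $h$, and so a quasi-isomorphism by completeness.
\end{proof}

A lift of Frobenius extends uniquely to \'etale formal schemes. By naturality, Theorem \ref{crys} thus gives a quasi-isomorphism of complexes of sheaves on any smooth formal scheme over $R$ equipped with such a lift.

\section{Independence of co-ordinates via Witt vectors}\label{wittsn}

We return to a $\Lambda$-ring $R$ flat over $\Z$. Fix a $\Psi$-flat $\Lambda$-ring $S$ over $R$ and an \'etale ring homomorphism $S\to A$. The ring $A$ need not have any Adams operations; a framing is the special case where $S$ is a polynomial ring on elements of rank $1$.

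\subsection{\'Etale algebras over $\Lambda$-rings}

Write $W_n$ for the Witt vectors indexed by the divisors of $n$, with ghost maps $\gh_k$ for $k\mid n$. We use the following theorem of van der Kallen and Borger (\cite[Theorem 2.4]{vdK}, \cite[Theorem B]{Bor}; see also \cite[\S1]{Hes}). The map $W_n(S)\to W_n(A)$ is \'etale, its base change along a Frobenius $W_n(S)\to W_{n/e}(S)$ is $W_{n/e}(S)\to W_{n/e}(A)$, and its base change along a ghost map is $S\to A$.

In level $0$, the following construction comes from \cite[\S2]{Wag1} and \cite[\S2]{Wag2}.

\begin{lemma}\label{witt}
There is a unique ring homomorphism $\theta_n\co W_n(S)\to S[q]/(q^n-1)$ which is congruent to $\Psi^m\gh_{n/m}$ modulo $\Phi_m$ for all $m\mid n$. It makes $U^{\bt}(S)/(q^n-1)$ a cosimplicial $W_n(S)$-algebra.
\end{lemma}
\begin{proof}
The ring $S[q]/(q^n-1)$ embeds in $\prod_{m\mid n}S[q]/\Phi_m$. The group $W_n(S)$ is generated by the $V_e(\tilde s)$ for $e\mid n$ and $s\in S$, where $\tilde s$ has ghost components $\Psi^k(s)$. The element $[e]_{q^{n/e}}\Psi^{n/e}(s)$ has the components required of $\theta_nV_e(\tilde s)$, proving existence. Applying $\pd$ to it gives $(q^n-1)\Psi^{n/e}(\pd s/h)$, proving the last statement.
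\end{proof}

\begin{definition}
For $f\in\Sigma$ dividing $(q^n-1)^k$, lift the \'etale $U^{\bt}(S)/(q^n-1)$-algebra
\[
W_n(A)\ten_{W_n(S)}U^{\bt}(S)/(q^n-1)
\]
uniquely to $U^{\bt}(S)/(q^n-1)^k$, and let $\sH_f^{\bt}$ be its reduction modulo $f$. This is independent of $n$ and $k$, since the $\theta_n$ are compatible under Frobenius. Define
\[
\sH^{\bt}(A/S):=\varprojlim_{f\in\Sigma}\sH^{\bt}_f.
\]
\end{definition}

Abbreviate this to $\sH^{\bt}$. By Proposition \ref{model}, each $\sH^j_f$ is flat over $\Z[q]/f$. Taking the limit over $g$ of the exact sequences $0\to\sH^j_g\xrightarrow{f}\sH^j_{fg}\to\sH^j_f\to0$, we see that $\sH^j$ has no $\Sigma$-torsion and that $\sH^j/f=\sH^j_f$. It also has no $\Z$-torsion. By construction, there are maps from constant cosimplicial rings
\[
\theta_n\co W_n(A)\to\sH^{\bt}/(q^n-1),\qquad\iota_m\co A\to\sH^{\bt}/\Phi_m,
\]
with $\iota_m$ extending $\Psi^m$ on $S$, and $\theta_n\equiv\iota_m\gh_{n/m}\bmod\Phi_m$ for $m\mid n$. We also have $\sH^{\bt}\ten_{\Z[q]}K_m=U^{\bt}_m(A/S)$. When $A=S$, the complex $N\sH^{\bt}$ is the Habiro completion $\mathbf R\varprojlim_f\qDR(S/R)/f$.

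For an \'etale framing $\square\co R[y]\to A$, put $H_\square:=\sH^0(A/R[y])$. Uniqueness of \'etale lifts and Example \ref{basic} give $\sH^j(A/R[y])/f=(H_\square/f)\ten C^{\ten j}$. By the cosimplicial identities, $\pd^0$ then defines commuting operators $D_i$ on $H_\square$, locally nilpotent modulo $f$ and extending those on $R[y][q]$, such that
\[
\sH^{\bt}(A/R[y])/f=C^{\bt}(H_\square/f).
\]
By \eqref{product}, the map $(\mathrm{id},\gamma_i)\co U^1(R[y])\to R[y][q]$ sends $c_{e_i}$ to $y_i$, and the other $c_\alpha$ with $\alpha\ne0$ to $0$. Hence $1+y_iD_i$ is a ring endomorphism of $H_\square$ lifting $\gamma_i$, and is the identity modulo $h$. In particular, the $h$-adic completion of $\Kos(H_\square)$ is $(\Omega^*_{A/R}\llb h\rrb,h\nabla_q)$.

The ring $H_\square$ is the Habiro ring of $A$ relative to $R[y]$, and $\Kos(H_\square)$ is the co-ordinate form of the Habiro--Hodge complex of \cite{Wag2}. Our proofs use only the description given here.

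\subsection{Approximate Adams operations}

\begin{proposition}\label{exist}
For every $x\in A$, there is a $q$-exponential for $\sH^{\bt}(A/S)$ such that, for all $m$, we have $\beta_m\equiv\iota_m(x)\bmod\Phi_m$, and the images of the $z_n$ in $U^1_m(A/S)$ satisfy \eqref{star} with symbol $dx$.
\end{proposition}
\begin{proof}
For a prime $p$, write $\hat A$ and $\hat\sH^{\bt}$ for the $p$-adic completions. The operation $\Psi^p$ preserves the ideals $(p^N,(q^n-1)^k)$. By \'etaleness it extends uniquely to lifts $\phi_p$ of Frobenius on $\hat A$ and $\hat\sH^{\bt}$, compatibly with the cosimplicial structure. By flatness, $\hat\sH^j$ has no $\Sigma$-torsion, and $\hat\sH^j/f$ is the $p$-adic completion of $\sH^j_f$. Since $W_n(\hat A)$ is the $p$-adic completion of $W_n(A)$, the map $\theta_n$ extends to it.

We first calculate $\phi_p\theta_{n/p}$, for $p\mid n$. Dwork's lemma gives a ring homomorphism $\tau\co W_{n/p}(A)\to W_n(\hat A)$ with
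\[
\gh_k\tau=\gh_k\ \text{ if }k\mid\tfrac np,\qquad\gh_k\tau=\phi_p\gh_{k/p}\ \text{ otherwise.}
\]
We claim that
\begin{equation}\label{frob}
\phi_p\theta_{n/p}=\theta_n\tau\co W_{n/p}(A)\to\hat\sH^0/(q^n-1).
\end{equation}
On $W_{n/p}(S)$, both sides reduce modulo $\Phi_m$ to $\Psi^m\gh_{n/m}$ if $p\mid m$, and to $\Psi^{pm}\gh_{n/pm}$ if $p\nmid m$. They therefore agree there, the target being torsion-free. In a residue field of characteristic $p$ in which $q$ has order $m$, both sides send $w\in W_{n/p}(A)$ to $\iota_m(\gh_{n/pm}w)^p$. As $W_{n/p}(A)$ is \'etale over $W_{n/p}(S)$ and the target is $p$-adically complete, \eqref{frob} follows.

Next, use the Chinese remainder theorem to choose $\xi_k\in A$ inductively, with $\xi_1=x$ and
\[
\xi_k\equiv\phi_p(\xi_{k/p})\bmod p^{2v_p(k)}\qquad\text{for all }p\mid k.
\]
By Dwork's lemma, there are $w_n\in W_n(A)$ with ghost components $\xi_k$. For $p\mid n$ and $v=v_p(n)$, the ghost components of $w_n-\tau w_{n/p}$ are all divisible by $p^{2v}$. A second application of Dwork's lemma gives
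\begin{equation}\label{approx}
w_n-\tau w_{n/p}\in p^vW_n(\hat A).
\end{equation}

We now choose lifts $\beta_n\in\sH^0$ of $\theta_n(w_n)$ inductively. Take any lift $\beta'$. For each $p\mid n$, equations \eqref{frob} and \eqref{approx} give
\[
\beta'-\phi_p(\beta_{n/p})=p^vg_p+(q^n-1)r_p,
\]
with $g_p,r_p\in\hat\sH^0$ and $g_p$ lifting an element of the image of $\theta_n$. Choose $r\in\sH^0$ congruent to $r_p$ modulo $p^{v_p(n)}$ for all $p\mid n$, and set $\beta_n=\beta'-(q^n-1)r$. Then
\[
\beta_n-\phi_p(\beta_{n/p})=p^vg_p',\qquad g_p'\equiv g_p\bmod(q^n-1).
\]
Both $\pd\beta_n$ and $\pd g'_p$ are divisible by $q^n-1$. Setting $z_n=\pd\beta_n/(q^n-1)\in\sH^1$, and using $\phi_p(q^{n/p}-1)=q^n-1$, we get
\[
z_n-\phi_p(z_{n/p})=p^v\,\pd g_p'/(q^n-1)\in p^v\hat\sH^1.
\]
So $(\beta_n)$ and $(z_n)$ are the ghost components of series $b\in\sH^0\llb t\rrb$ and $\ell\in\sH^1\llb t\rrb$. The equation $a(qt)=b(t)a(t)$ determines $a\in1+t(\Sigma^{-1}\sH^0)\llb t\rrb$ recursively. Its ghost components are $\beta_n/(q^n-1)$, so $a^{(1)}/a^{(0)}=\ell$ and $a$ is a $q$-exponential. For $m\mid n$ we have $\beta_n\equiv\iota_m(\xi_{n/m})\bmod\Phi_m$.

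It remains to check \eqref{star}. If $m\nmid n$, then $q^n-1$ is a unit in $K_m$, so $z_n\in F_0$. For $\xi\in A$, lift $\iota_m(\xi)$ to $\tilde\xi\in\sH^0$, and let $\chi(\xi)$ be the class of $\pd\tilde\xi/(q^m-1)$ in $U^1_m(A/S)/F_0$. This makes sense because $\Phi_m$ divides $\pd\tilde\xi$ and $(q^m-1)/\Phi_m$ is a unit in $K_m$. It is independent of the lift, and is a derivation in $\xi$.

By Lemma \ref{fibres}, $\chi(\xi)=d\xi\in\gr_1^F$ for $\xi\in S$, and hence for all $\xi\in A$ by \'etaleness. For $m\mid n$, the class of $\frac nmz_n$ is therefore $d\xi_{n/m}$. Since $U^1_m(A/S)/F_1$ is torsion-free, $z_n$ lies in $F_1$, and $z_m$ has symbol $dx$.
\end{proof}

\subsection{Change of co-ordinates}

Fix an \'etale framing $\square\co R[y]\to A$, and choose $q$-exponentials as in Proposition \ref{exist} for the elements $x_i=\square(y_i)$. They give a map $\rho\co R[y][q]\to\sH^0=\sH^0(A/S)$.

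\begin{lemma}\label{extend}
The map $\rho$ extends to an $R[q]$-linear map $H_\square\to\sH^0$ which satisfies \eqref{taylor} modulo every $f\in\Sigma$, and which is $A$-linear modulo each $\Phi_m$, for the actions through $\iota_m$.
\end{lemma}
\begin{proof}
We need a substitute for the differential operators of Theorem \ref{complete}. Fix $n$, and consider $R[q]$-algebras $Q$ in which $q^n-1$ is nilpotent, equipped with a ring homomorphism $W_n(A)\to Q_{\red}$. Call a map $H_\square\to Q$ \emph{differential} if it has the form $\nu\circ s$, where $Q'$ is a $Q$-algebra, $\nu\co Q'\to Q$ is $Q$-linear, and $s\co H_\square\to Q'$ is an $R[q]$-algebra map for which the two resulting maps $W_n(A)\to Q'_{\red}$ agree.

Differential maps form a $Q$-module, as we see by taking products of the algebras $Q'$. They are stable under composition with morphisms in $Q$, by base change, and they remain differential when $n$ is replaced by a multiple. They are also stable under precomposition with $D^\alpha$. For this, replace $Q'$ by $Q'\ten_{R[y][q]}U^1(R[y])=Q'\ten C$, replace $s$ by $(s\ten1)\pd^0$, and replace $\nu$ by its value on the coefficient of $c_\alpha$. The condition on $W_n(A)$ persists because $\pd^0\theta_n=\pd^1\theta_n$.

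A differential map vanishing on $R[y][q]$ is zero. Indeed, $\nu$ then vanishes on the subalgebra $Q''=Q[s(y_1),\ldots,s(y_d)]$. The ring $H_\square/(q^n-1)$ is generated by $R[y][q]$ and $W_n(A)$, so its image in $Q'_{\red}$ lies in $Q''_{\red}$. Existence and uniqueness of \'etale lifts then show that $s$ takes values in $Q''$.

To construct the extension, take $Q=\sH^0/f$ for $f$ a power of $q^n-1$. By Lemma \ref{support}(ii), $\mu$ factors through some $Q'=Q[y]/\sum_i\mathfrak z_i^N$. Let $\bF$ be a residue field of $Q'$, and $m$ the order of $q$ in $\bF$. For each $i$ there is some $m'\mid n$ with $\Phi_{m'}=0$ and $y_i^{m'}=\beta_{i,m'}$ in $\bF$. Either $m'=m$, or $\bF$ has characteristic $p$ and $m'=mp^j$, in which case the ghost components satisfy $\beta_{i,m'}=\beta_{i,m}^{p^j}$. In both cases
\[
y_i^m=\beta_{i,m}=\iota_m(x_i)\quad\text{in }\bF.
\]
Thus $\Psi^m$ and $\iota_m\square$ give the same map $R[y]\to\bF$. By Lemma \ref{witt}, the two maps $W_n(R[y])\to Q'_{\red}$, through $R[y][q]/(q^n-1)$ and through $W_n(A)$, therefore agree. They combine to give $H_\square/(q^n-1)\to Q'_{\red}$, which lifts by \'etaleness to an $R[y][q]$-algebra map $s\co H_\square\to Q'$. Then $\mu\circ s$ is the unique differential extension of $\rho$ modulo $f$. By uniqueness, these extensions are compatible as $n$ and $f$ vary.

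For $|\alpha|$ large, $D^\alpha$ vanishes on $R[y][q]/f$, and hence on $H_\square/f$ since it is differential. Both sides of \eqref{taylor} are thus differential maps $H_\square\to\sH^1/f$, so they agree.

Finally, take $Q=\sH^0/\Phi_m$. By Lemma \ref{support}(i), we may use $Q'=Q[y]/(y_i^m-\iota_m(x_i))_i$, with $s$ the $A$-algebra map from $H_\square/\Phi_m=A\ten_{R[y],\Psi^m}R[y][q]/\Phi_m$ fixing the $y_i$. This gives an $A$-linear differential extension of $\rho$, which must be the reduction of ours.
\end{proof}

\begin{theorem}\label{habiro}
Let $S$ be a $\Psi$-flat $\Lambda$-ring over $R$, and $A$ an \'etale $S$-algebra. For any \'etale $R$-algebra map $\square\co R[y]\to A$, there is an $R[q]$-linear quasi-isomorphism
\[
\Kos(H_\square)\to N\sH^{\bt}(A/S).
\]
In particular, the Habiro completion of $\qDR(S/R)$ is calculated by $\Kos(H_\square)$ for any framing $\square$ of $S$.
\end{theorem}
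\begin{proof}
By Lemma \ref{extend}, the formula \eqref{rho} defines compatible cosimplicial maps $C^{\bt}(H_\square/f)\to\sH^{\bt}(A/S)/f$, with limit $\rho\co\sH^{\bt}(A/R[y])\to\sH^{\bt}(A/S)$. The map $\rho\ten K_m$ is $A_m$-linear and preserves $1$, so is a quasi-isomorphism by Proposition \ref{exist} and Lemma \ref{fibrewise}.

Let $X$ be the cone of $N\rho$, whose terms have no $\Sigma$-torsion. For $f\in\Sigma$, the derived tensor product of $X/f$ with each $K_m$ and with $\Sigma^{-1}\Z[q]$ vanishes, so $X/f$ is acyclic by Lemma \ref{devissage}. Hence so is $X=\varprojlim_fX/f$, the transition maps being surjective. Now compose $N\rho$ with the limit of the homotopy inverses of $\kappa$ from Lemma \ref{cobar}.
\end{proof}

\begin{corollary}\label{indep}
Let $R$ be a $\Lambda$-ring flat over $\Z$, and $A$ any smooth $R$-algebra with two \'etale framings $\square,\square'\co R[y]\to A$. Then there is an $R[q]$-linear quasi-isomorphism
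\[
\Kos(H_\square)\to\Kos(H_{\square'}).
\]
Its $(q-1)$-adic completion is the identity modulo $q-1$, and gives isomorphisms of complexes
\begin{align*}
(\Omega^*_{A/R}\llb q-1\rrb,(q-1)\nabla_{q,\square})&\cong(\Omega^*_{A/R}\llb q-1\rrb,(q-1)\nabla_{q,\square'}),\\
\widehat{\qO}^{\bt}_{A/R,\square}&\cong\widehat{\qO}^{\bt}_{A/R,\square'}.
\end{align*}
\end{corollary}
\begin{proof}
Apply Theorem \ref{habiro} with $S\to A$ the framing $\square'$, and compose with $\kappa$.

Modulo $h$, both Koszul complexes are $\Omega^*_{A/R}$ with zero differential, so the map can be calculated on cohomology. The form $g\,dx_{i_1}\wedge\cdots\wedge dx_{i_n}$ corresponds to the cocycle $g\ten c_{e_{i_1}}\ten\cdots\ten c_{e_{i_n}}$, which $\rho$ sends to $g\,z_{i_1,1}^{(0,1)}\cdots z_{i_n,1}^{(n-1,n)}$. The element $z_{i,1}\in F_1$ is normalised and has symbol $dx_i$, so equals $\sum_j(\pd x_i/\pd x'_j)c_{e_j}$, where $x_j'=\square'(y_j)$. Applying $\kappa$ returns the original form.

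The completed map is thus the identity modulo $h$, hence an isomorphism in each degree. It intertwines the differentials $h\nabla_q$, and so also the differentials $\nabla_q$, as there is no $h$-torsion.
\end{proof}

\begin{remark}
The maps of Corollary \ref{indep} depend on the choices made in Proposition \ref{exist}, and we assert no cocycle condition for three framings. By \cite[Theorem 5.1]{Wag1}, the $q$-Hodge complexes cannot be assembled into a functor from smooth $\Z$-algebras to the derived $\infty$-category which is compatible with the $q$-de Rham--Witt description of their cohomology. Corollary \ref{indep} shows that this obstruction concerns functoriality alone, the isomorphism class of the complex being an invariant of any algebra admitting a framing.
\end{remark}

\end{document}
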